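\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Open Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oC}{\overline{C}}
\title{Deciding whether a tree is nonrepetitively 3-colorable is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Every tree has a nonrepetitive coloring with four colors. We show that it is NP-complete to decide whether three colors suffice, even for trees of maximum degree $3$ and pathwidth at most $3$. We also show that there are infinitely many $4$-critical trees, already among caterpillars of maximum degree $3$. Bre\v{s}ar, Grytczuk, Klav\v{z}ar, Niwczyk and Peterin raised the problem of describing the trees that need four colors. By our results, these trees have no description by finitely many subtrees and, unless $\mathrm{P}=\mathrm{NP}$, none that can be tested in polynomial time.
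\end{abstract}

\section{Introduction}

A \emph{square} is a word $uu$ with $u$ non-empty, and a word is \emph{square-free} if no stretch of consecutive letters in it forms a square. Thus \textbf{murmur} and \textbf{banana} contain squares, while \textbf{forest} and \textbf{level} are square-free. Thue proved that three letters are enough to write an infinite square-free word \cite{Thue}.

Alon et al.\ carried this notion over to graphs \cite{AGHR}; the survey \cite{Wood} describes the work that followed. A path in a vertex-colored graph is \emph{repetitive} if its colors spell a square, and the coloring is \emph{nonrepetitive} if there is no such path. The least number of colors in a nonrepetitive coloring of $G$ is written $\pi(G)$.

Every tree $T$ satisfies $\pi(T)\le4$ \cite{trees,KP}, and a path on four vertices already needs three colors. So, apart from stars, each tree has $\pi(T)=3$ or $\pi(T)=4$. Bre\v{s}ar et al.\ showed that both values occur, and that every tree has a subdivision that is nonrepetitively $3$-colorable \cite{trees}. They set out to describe the trees that need four colors by means of the \emph{$4$-critical} trees, that is, the trees with $\pi(T)=4$ whose proper subtrees are all nonrepetitively $3$-colorable. Their work leaves the following problem.

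\begin{question}
Which trees need four colors? In particular, are there infinitely many $4$-critical trees, and can $\pi(T)$ be computed in polynomial time when $T$ is a tree?
\end{question}

Two hardness results are known for general graphs. Marx and Schaefer proved that it is coNP-hard to check whether a given $4$-coloring is nonrepetitive \cite{MS}, and Manin proved that the edge-coloring version of the problem is $\Sigma_2^p$-complete \cite{Manin}. Both depend on a graph having exponentially many paths. A tree has only quadratically many, so a coloring of a tree is easy to check. Moreover, if only squares of bounded length are forbidden, then $3$-colorability of trees can be decided by dynamic programming. To our knowledge, neither question above had been answered.

In this article, we answer both. We show that deciding whether $\pi(T)\le3$ is NP-complete for trees of maximum degree $3$ (Theorem \ref{main}). The degree bound is best possible, by Thue's theorem. We also show, without any complexity assumption, that there are infinitely many $4$-critical trees (Theorem \ref{critical}).

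Section \ref{secpr} collects definitions and two facts on $3$-colorings. In Section \ref{secbl}, we build trees whose shape dictates their coloring, and we determine where squares can appear in that coloring. Section \ref{secfinal} contains the reduction and the two theorems. The last section lists some cases that remain open.

The main idea is that a few well-placed leaves force the colors along a path. We obtain five rigid pieces that can be glued along any tree of maximum degree $3$, and one piece with exactly two colorings, which stores a bit. To forbid a setting of the bits along some path, we continue that path with a rigid copy of the forbidden coloring.

Several tools come from earlier work. Describing a ternary word by the distances between its short palindromes goes back to Pansiot's encoding \cite{Pansiot}. We use it in the spirit of the codewalks of Shur \cite{Shur}, whose closed walks correspond to our closed words; see also \cite{KPZ}. The rigidity of $3$-colorings around consecutive branch vertices was exploited in \cite{trees}. Replacing edges by words that may be read in either direction, with a palindromic marker at each vertex, is a technique from the coloring of subdivisions \cite{PZ,Rosenfeld}.

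\section{Preliminaries}\label{secpr}

We write $|u|$ for the length of a word $u$, and we call a stretch of consecutive letters a \emph{factor}. A tree is \emph{subcubic} if its maximum degree is at most $3$. A \emph{caterpillar} is a path with some leaves attached to it. Besides the NP-completeness of graph $4$-colorability \cite{GJ}, we use two known results.

\begin{theorem}[\cite{Thue}]\label{thue}
There is an infinite square-free word over three letters. Its prefix of length $n$ can be computed in time polynomial in $n$.
\end{theorem}

\begin{theorem}[\cite{trees,KP}]\label{four}
Every tree $T$ satisfies $\pi(T)\le4$.
\end{theorem}

Our three colors are the elements of $\Z_3$. Along a properly colored path, each step adds $+1$ or $-1$ to the color. An interior vertex of the path is a \emph{turn} if its two neighbors on the path have the same color, so the sign of the steps changes exactly at the turns. A \emph{gap} is the interval between two consecutive turns, and we denote a gap by its length.

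\begin{lemma}\label{gaps}
Consider a nonrepetitively $3$-colored path.
\begin{enumerate}
\item No two turns are adjacent, and any four consecutive interior vertices include a turn. Hence every gap is $2$, $3$ or $4$.
\item The path does not contain consecutive gaps $(2,2)$, $(4,3,3)$ or $(4,4,4)$ followed by two more vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Two adjacent turns give a factor $abab$, and four consecutive interior vertices without a turn give a factor $abcabc$.

For the second claim, rename the colors so that the first turn has color $0$ and its neighbors have color $1$. Read from one vertex before the first turn to two vertices after the last one. Since the vertex after the last turn is not a turn, the three patterns give respectively
$$(1012)^2,\qquad 10(120102)^2,\qquad (10120102)^2.\qedhere$$
\end{proof}

\begin{lemma}\label{comb}
Let $x_{-5}\ldots x_5$ be a path in a nonrepetitively $3$-colored tree, and suppose that $x_{-2},\ldots,x_2$ have degree $3$. Then the turns of this path are exactly $x_{-4}$, $x_0$ and $x_4$, and the third neighbor of $x_2$ has the color of $x_3$.
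\end{lemma}
\begin{proof}
Say that $x$ \emph{points to} its neighbor $y$ if another neighbor of $x$ has the color of $y$. Two vertices cannot point to each other, as this gives a path colored $abab$. A turn points to both of its neighbors on the path. A vertex of degree $3$ points to at least two neighbors, hence to at least one on the path.

By Lemma \ref{gaps}, some $x_i$ with $|i|\le2$ is a turn. If $x_j$ points to $x_{j+1}$, then $x_{j+1}$ does not point to $x_j$. So $x_{j+1}$ is not a turn, and it points to $x_{j+2}$ if it has degree $3$. Starting from $j=i$, we find that $x_{i+1},\ldots,x_3$ are not turns. Symmetrically, $x_{-3},\ldots,x_{i-1}$ are not turns. Lemma \ref{gaps} now shows that $i=0$ and that $x_{\pm4}$ are turns. Finally, $x_2$ does not point to $x_1$, so its two other neighbors have the same color.
\end{proof}

\section{Block trees}\label{secbl}

A \emph{block} is one of the five sequences of gaps in the following table.
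$$
\begin{array}{c|l|c|l}
\text{block}&\text{gaps}&\text{sum}&\text{image of }(a,\varepsilon)\\\hline
Q&(4,3,2,3,4)&16&(a+\varepsilon,-\varepsilon)\\
R&(4,3,4,3,4)&18&(a,-\varepsilon)\\
S&(4,3,2,3,2,3,4)&21&(a,-\varepsilon)\\
C&(4,3,2,4,3,4)&20&(a+\varepsilon,\varepsilon)\\
\oC&(4,3,4,2,3,4)&20&(a-\varepsilon,\varepsilon)
\end{array}
$$
No block is a prefix of another, and no block contains two equal consecutive gaps. We treat blocks as letters. The \emph{mirror} of a word over the blocks is obtained by reversing it and exchanging $C$ with $\oC$.

The last column has the following meaning. The \emph{state} of a turn is the pair $(a,\varepsilon)\in\Z_3\times\{1,-1\}$ such that the turn has color $a$ and its neighbors have color $a+\varepsilon$. If the next gaps are $g_1,\ldots,g_r$, then all the colors along them are determined, and the last turn has state
$$\bigl(a+\varepsilon(g_1-g_2+g_3-\cdots),\ (-1)^r\varepsilon\bigr).$$
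In this way each word over the blocks acts on the six states. The maps $(a,\varepsilon)\mapsto(a+\varepsilon s,\pm\varepsilon)$, for $s\in\Z_3$, form a group of order six in which only the identity fixes a state. The three maps that change the sign of $\varepsilon$ are involutions. The mirror of a word acts as its inverse.

A word is \emph{closed} if it acts as the identity. A \emph{near-square} is a word $vxv$ where $v$ is non-empty, $x$ is a single block and $vx$ is closed. Cyclic shifts and mirrors of closed words are closed, so the mirror of a near-square is a near-square.

A \emph{block tree} is a subcubic tree $B$ with at least one edge, in which each edge is oriented and is either labeled by a block or declared \emph{free}. An \emph{assignment} gives each free edge the label $C$ or $\oC$. Once an assignment is fixed, each path of $B$ \emph{reads} a word over the blocks, where an edge traversed backwards contributes the mirror of its label.

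We associate a tree $T(B)$ with $B$. First replace each edge by a path whose length is the sum of its block, or $20$ if the edge is free. The result is the \emph{skeleton}, and the vertices of $B$ are its \emph{nodes}. Then attach one new leaf, called a \emph{spur}, to each of the following vertices:
\begin{itemize}
\item every node of degree $2$;
\item every skeleton vertex at distance $1$ or $2$ from a node;
\item on every non-free edge labeled $C$ or $\oC$, the vertex at distance $12$ from the end from which the edge reads $C$.
\end{itemize}
The tree $T(B)$ is subcubic and does not depend on an assignment. We first show that its colorings have no freedom beyond the free edges.

\begin{lemma}\label{rigid}
If $\pi(T(B))\le3$, then there is an assignment under which no path of $B$ that avoids the leaves of $B$ reads a word $uu$ with $u$ non-empty and closed.
\end{lemma}
\begin{proof}
Fix a nonrepetitive $3$-coloring of $T(B)$. By Lemma \ref{comb}, each node that is not a leaf of $B$ is a turn of every skeleton path through it, and it is followed by a gap $4$ along each incident edge.

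Let $x_0\ldots x_L$ be the path replacing an edge of $B$ that is not incident with a leaf. Continue it along one more edge of $B$ at both ends. The gaps from $x_0$ to $x_L$ have the form $(4,g_1,\ldots,g_k,4)$. We apply Lemma \ref{gaps} three times.
\begin{itemize}
\item We have $g_1\neq4$, since the gap before $x_0$ is $4$.
\item We have $g_1\neq2$. Indeed, the spur at $x_2$ has the color of $x_3$ by Lemma \ref{comb}, so the path from this spur through $x_2,x_3,\ldots$ begins with the gaps $(2,g_1)$.
\item Hence $g_1=3$, and so $g_2\neq3$.
\end{itemize}
By symmetry, $g_k=3$ and $g_{k-1}\ne3$. Thus $(g_2,\ldots,g_{k-1})$ has sum $L-14$, begins and ends with $2$ or $4$, and does not contain $(2,2)$. The only possibilities are $(2)$ for $L=16$, $(4)$ for $L=18$, $(2,3,2)$ for $L=21$, and $(2,4)$ or $(4,2)$ for $L=20$. These give the blocks $Q$, $R$, $S$, and $C$ or $\oC$.

Suppose that the edge is not free and reads $C$ from $x_0$. If its gaps were $\oC$, then $x_{11}$ and $x_{13}$ would be turns. Both would point to $x_{12}$, in the sense of the proof of Lemma \ref{comb}. But $x_{12}$ has degree $3$ and must point to one of them, which is impossible.

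So every non-free edge that is not incident with a leaf has the gaps given by its label. Label each free edge by its gaps, or arbitrarily if it is incident with a leaf. If a path avoiding the leaves read $uu$ with $u$ closed, the two copies of $u$ would start in the same state and have the same gaps. They would then carry the same colors, and the coloring would contain a square.
\end{proof}

Conversely, each assignment gives a \emph{canonical coloring} of $T(B)$. On the path of an edge that reads $(g_1,\ldots,g_r)$, \emph{mark} the vertices at distances $0,\,g_1,\,g_1+g_2,\ldots$ from its start. Color the skeleton properly so that all the skeleton neighbors of a marked vertex have the same color, while the two skeleton neighbors of an unmarked vertex have different colors. This can be done by propagating from any edge. Then give each spur the color of one skeleton neighbor of the vertex to which it is attached:
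\begin{itemize}
\item a spur at a node copies the neighbors of that node;
\item a spur at distance $i\in\{1,2\}$ from a node copies the vertex at distance $i+1$;
\item a spur at position $12$ of a block $C$ copies the vertex at position $11$.
\end{itemize}
This coloring is proper. The next lemma is the central property of the blocks.

\begin{lemma}\label{canonical}
Fix an assignment. If the canonical coloring of $T(B)$ has a repetitive path on $2p$ vertices, then some path of $B$ reads a near-square $vxv$ with $|vx|\le p$.
\end{lemma}
\begin{proof}
Let $P=z_1\ldots z_{2p}$ be repetitive. The coloring is proper, so $p\ge2$. Only the ends of $P$ can be spurs. If $z_1$ is a spur and $z_2$ has a skeleton neighbor other than $z_3$ with the color of $z_1$, replace $z_1$ by this neighbor. Do the same at the other end.

Extend the part of $P$ that lies in the skeleton to a skeleton path $\Lambda$ between two nodes. Number the vertices of $\Lambda$ so that $z_i$ has position $i$ for $2\le i\le 2p-1$. By the gaps of $\Lambda$ we mean the intervals between its consecutive marked vertices.

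If $z_1$ is still a spur, then it copies $z_3$, and $z_2$ is an unmarked turn of $P$. We call it a \emph{false turn}, and likewise for $z_{2p-1}$. The list of spurs gives the following.
\begin{quote}
(F) A false turn lies inside a gap $4$ of $\Lambda$. Moving from it towards the middle of $P$, the next marked vertex is not a node. The distance to that vertex and the following gap of $\Lambda$ are $(2,3)$ or $(3,3)$ for a spur near a node, and $(3,2)$ for a spur at position $12$.
\end{quote}
The spurs inside one gap all copy their neighbor on the same side, so two false turns cannot lie in the same gap of $\Lambda$. The turns of $P$ are the marked positions in $[2,2p-1]$ and the false turns. Hence $P$ satisfies the conclusions of Lemma \ref{gaps}(1).

Extend the colors of $P$ to a bi-infinite word $y$ of period $p$. In $[2,2p-1]$, the turns of $y$ are those of $P$. Let $r$ be the number of turns of $y$ in one period. The steps of $y$ have period $p$, so $r$ is even. Any $r$ consecutive gaps span a period, so
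\begin{equation}\label{alt}
\text{their alternating sum is }0\bmod 3.
\end{equation}
The interval $[2,2p-1]$ contains each residue modulo $p$ twice, except for those of $p$ and $p+1$, which are not both turns. So $P$ has at least $2r-1$ turns and at least $2r-2$ gaps. Finally $r\ne0$. Otherwise $P$ has no turn, so $2p-2\le3$ and $p=2$, but then $z_2$ is a turn.

\paragraph{The case $r=2$.}
By \eqref{alt}, all the gaps of $P$ have the same length $g$, and $p=2g$. There are at least two of them. Recall that two consecutive gaps of $\Lambda$ are equal only when they surround a node.

Suppose that $P$ has no false turn. Then $g=4$, and a node lies between two gaps of $P$. The vertices at distance $7$ from this node are marked and each ends a gap $3$, so neither is interior to $P$. Thus $2p-2\le13$, whereas $p=8$.

Suppose that $P$ has a false turn, say $z_2$. By (F), we have $g=3$ and the spur $z_1$ is near a node. The turns of $P$ are at positions $2,5,8,11$. The interval $[5,8]$ is a gap of $\Lambda$, so $[8,11]$ is not. Hence $z_{11}$ is also a false turn, and by (F) its spur is near a node. The block containing $[5,8]$ would then be $(4,3,4)$, which is not a block.

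\medskip
From now on $r\ge4$, and so $p\ge8$. Call a turn of $y$ \emph{isolated} if no other turn is within distance $3$ of it. The interior nodes of $\Lambda$ are exactly the marked vertices between two gaps $4$. Together with (F), this shows that
\begin{equation}\label{nodes}
\text{a position in $[5,2p-4]$ is an isolated turn if and only if it is a node.}
\end{equation}

\paragraph{The case where $y$ has no isolated turn.}
By \eqref{nodes}, there is no node in $[5,2p-4]$, so all the turns of $P$ lie on the path of a single block. Discard the first and last gaps of $P$. At least $2r-4\ge r$ consecutive gaps of this block remain, and none of them is its first or last gap. A block has at most five such inner gaps, so $r=4$. The possible sequences of four consecutive inner gaps are
$$(3,2,3,2),\quad(2,3,2,3),\quad(3,2,4,3),\quad(3,4,2,3).$$
Their alternating sums are $\pm2$, which contradicts \eqref{alt}.

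\paragraph{The case where $y$ has an isolated turn.}
Nodes are at least $16$ apart, so by \eqref{nodes} there is at most one isolated turn in $[p-3,p+4]$. Reversing $P$ if necessary, we may assume that there is none in $[p+1,p+4]$. The isolated turns in $[5,2p]$ are then
$$n_1<\cdots<n_q<n_1+p<\cdots<n_q+p,\qquad\text{with }1\le q\le p\text{ and }n_q\le p.$$
All of them except possibly the last are at most $2p-4$, and hence are nodes.

Let $n<n'$ be consecutive terms of this list. The turns strictly between them are at most $n'-4\le 2p-4$. So they are not false, and they are not nodes by \eqref{nodes}. The three positions before $n'$ are interior to $P$ and are not turns. They are therefore unmarked, and position $n'$ of $\Lambda$ is marked. It follows that the gaps of $y$ from $n$ to $n'$ form a prefix, ending with $4$, of the block of $\Lambda$ that starts at $n$. This prefix is the whole block, except possibly when $n'=n_q+p$.

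If $q=1$, this prefix consists of $r$ gaps. The only prefixes of blocks that have even length and end with $4$ are $(4,3,2,4)$, $C$ and $\oC$. Their alternating sums are $-1$, $-2$ and $2$, which contradicts \eqref{alt}.

So $q\ge2$. By periodicity, the gaps from $n_{q-1}+p$ to $n_q+p$ are those of the block from $n_{q-1}$ to $n_q$. No block is a prefix of another, so $n_q+p$ is a node as well. From $n_1$ to $n_q+p$, the path $\Lambda$ therefore reads $vxv$, where $v$ consists of the $q-1$ blocks between $n_1$ and $n_q$. The turns $n_1$ and $n_1+p$ have the same state, so $vx$ is closed.
\end{proof}

\subsection{Simulating a large alphabet}

We now group blocks into longer words that behave like the letters of an arbitrarily large alphabet.

\begin{lemma}\label{W}
There is an infinite word $W$ over $\{Q,R\}$ that contains no near-square and whose prefixes can be computed in polynomial time.
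\end{lemma}
\begin{proof}
The involutions $Q$ and $R$ alternately join the states into the cycle
$$(0,1),\ (1,-1),\ (1,1),\ (2,-1),\ (2,1),\ (0,-1).$$
Number the states by $\Z_6$ in this order. Let $t_0t_1\ldots$ be a square-free word over $\Z_3$ given by Theorem \ref{thue}. Define $s_i\in\Z_6$ by $s_i\equiv t_i\pmod 3$ and $s_i\equiv i\pmod2$. Then $s_i-s_{i-1}=\pm1$, and we take as the $i$-th letter of $W$ the block that maps $s_{i-1}$ to $s_i$.

If a near-square $vxv$ with $|vx|=q$ starts after the first $i$ letters of $W$, then $s_{i+q}=s_i$. Hence $s_{i+q+j}=s_{i+j}$ for $0\le j<q$, and $t_i\ldots t_{i+2q-1}$ is a square, a contradiction.
\end{proof}

Let $W_\ell$ be the prefix of $W$ of length $\ell$, and let $\Gamma=\{CC,\,C\oC,\,\oC C,\,\oC\,\oC\}$. For odd $\ell$ and $c\in\Gamma$, put
$$\langle\ell,c\rangle=S\,W_\ell\,c\,S.$$
This word and its mirror are called \emph{segments} of \emph{size} $\ell$. A segment contains an odd number of blocks from $\{Q,R,S\}$. So it changes the sign of $\varepsilon$, and it is not closed.

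\begin{lemma}\label{segments}
If a concatenation of segments contains a near-square $vxv$, then it contains consecutive segments $e_1,\ldots,e_{2k-1}$ with $2\le k\le|vx|$ and $e_j=e_{j+k}$ for all $j<k$.
\end{lemma}
\begin{proof}
Let $q=|vx|$ and write $vxv=b_1\ldots b_{2q-1}$.

We first show that $v$ contains $S$. Suppose not. Then $x\ne S$, since an $S$ that has two neighbors is adjacent to another $S$. So $vxv$ lies in some word $W_\ell c$ or in its mirror. The two letters of $c$ are adjacent and $q\ge2$, so $v$ contains neither $C$ nor $\oC$. Then $x$ is not a letter of $c$ either, since the other letter of $c$ would lie in a copy of $v$. Hence $vxv$ or its mirror is a factor of $W$, which contradicts Lemma \ref{W}.

So $v$ contains $S$. No factor has the form $SxS$, hence $|v|\ge2$. Call $i\in\{0,\ldots,2q-1\}$ a \emph{boundary} if a segment starts or ends after exactly $i$ letters of $vxv$. This is equivalent to each of the conditions
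$$b_{i+1}=S\neq b_{i+2},\qquad b_i=b_{i+1}=S,\qquad b_{i-1}\ne S=b_i,$$
whenever the letters involved exist. For $0\le i<q$, one of these conditions involves only letters of the first copy of $v$. So $i$ is a boundary if and only if $i+q$ is.

Let $k$ be the number of boundaries in $\{0,\ldots,q-1\}$. Since $v$ contains $S$, we have $1\le k\le q$. The $2k$ boundaries delimit segments $e_1,\ldots,e_{2k-1}$, and $e_j=e_{j+k}$ for $j<k$. Finally, $e_1\ldots e_k$ is a cyclic shift of $vx$, so it is closed, and therefore $k\ge2$.
\end{proof}

\section{The final construction}\label{secfinal}

For odd $\ell$, the word $W_\ell$ acts as one of three involutions. So for every $N$ we can compute $N$ odd integers $\ell\le6N$ for which the words $W_\ell$ all have the same action. In each construction below, we take all the sizes from one such set, with $N$ the number of sizes needed. The action of $\langle\ell,c\rangle$ then depends only on $c$.

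A \emph{frame} is a subcubic tree $F$ in which each edge is oriented, has a size, and either has a \emph{value} in $\Gamma$ or is \emph{variable}. Replace each edge of size $\ell$ and value $c$ by a path that reads $\langle\ell,c\rangle$. For a variable edge, use two free edges in place of $c$. This gives a block tree $B(F)$, and we write $T(F)$ for $T(B(F))$. An assignment of $B(F)$ is a choice of a value for each variable edge of $F$.

Let $G$ be a graph with vertex set $\{1,\ldots,n\}$. A \emph{constraint} is a triple $(u,v,c)$ where $uv$ is an edge of $G$, $u<v$ and $c\in\Gamma$. We build a frame $F_G$ in two steps.

\paragraph{The main tree.}
Take a path $s_1\ldots s_n$. From each $s_v$, hang a path with $4n+2$ edges, which we call the \emph{branch} of $v$. Its first edge $f_v$ is variable. For each constraint $(u,v,c)$, attach a pendant edge to an interior vertex of the branch of $v$, using different vertices for different constraints. The edges of this \emph{main tree} are oriented arbitrarily and have pairwise distinct sizes. Those that are not variable have value $CC$.

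The \emph{route} of $(u,v,c)$ is the path of the main tree whose first edge is the second edge of the branch of $u$, and whose last edge is the pendant edge of the constraint. Its variable edges are $f_u$ and $f_v$, and neither of them is its first edge.

\paragraph{The tails.}
Fix a constraint $(u,v,c)$ whose route has $m$ edges. Let $w$ be the sequence of $m$ segments that the route reads when $f_u$ and $f_v$ both have value $c$. Obtain $a$ from the mirror of $w$ by replacing its $m$ sizes with distinct new sizes. Then $a$ acts as the inverse of $w$, so $wa$ is closed. Let $z$ be one more segment of a new size. From the last vertex of the route, hang a path of $3m+1$ non-variable edges that reads
$$a\,w\,a\,z.$$
This is the \emph{tail} of the constraint. The sizes in $a$ and $z$ are used nowhere outside this tail. Adding the tails of all the constraints gives $F_G$.

\begin{lemma}\label{reduction}
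The graph $G$ is $4$-colorable if and only if $\pi(T(F_G))\le3$.
\end{lemma}
\begin{proof}
Suppose that $\pi(T(F_G))\le3$. Take the assignment given by Lemma \ref{rigid}, and color each vertex $v$ of $G$ with the value of $f_v$. If adjacent vertices $u<v$ both had color $c$, then the route of $(u,v,c)$ followed by the first $3m$ edges of its tail would read $wawa$. This path avoids the leaves of $B(F_G)$ and $wa$ is closed, a contradiction. So we have a proper coloring of $G$ by the four elements of $\Gamma$.

Conversely, take a proper coloring of $G$ by $\Gamma$, and give each $f_v$ the color of $v$ as its value. Suppose that the canonical coloring has a repetitive path. By Lemmas \ref{canonical} and \ref{segments}, some path $P$ of $F_G$ reads segments $e_1,\ldots,e_{2k-1}$ with $k\ge2$ and $e_j=e_{j+k}$ for $j<k$. Thus each edge of $P$ other than the middle one has a partner of the same size, $k$ edges away. In particular $P$ does not contain the last edge of a tail, since that edge has a unique size and is pendant.

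In the main tree, and in the copy of $w$ in any tail, all sizes are distinct. So $P$ contains an edge from one of the two copies of $a$ in the tail of some constraint $(u,v,c)$. If this is the middle edge of $P$, then one of its neighbors on $P$ lies in the same copy of $a$. We may therefore choose such an edge that has a partner. The only other edge of its size is the corresponding edge in the other copy of $a$, so $k=2m$.

Hence $P$ has $4m-1$ edges, at most $3m$ of which lie in this tail, and $P$ meets both copies of $a$. Orient $P$ towards the end of the tail. It contains at least $m-1$ edges before the tail, then the first copy of $a$, and then the copy of $w$. By periodicity, the $m-1$ edges just before the tail read the last $m-1$ segments of $w$.

These $m-1$ edges have sizes that occur in the main tree, whereas the first edge of every tail has a new size. So they all lie in the main tree, where an edge is determined by its size. They are therefore the last $m-1$ edges of the route of $(u,v,c)$, and they include $f_u$ and $f_v$. Thus $f_u$ and $f_v$ both have value $c$, although $u$ and $v$ are adjacent. This contradiction shows that the canonical coloring is nonrepetitive.
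\end{proof}

\begin{theorem}\label{main}
Deciding whether a tree $T$ satisfies $\pi(T)\le3$ is NP-complete, even when $T$ has maximum degree $3$ and pathwidth at most $3$.
\end{theorem}
\begin{proof}
The problem is in NP, since a tree has quadratically many paths and each of them can be tested in polynomial time.

The main tree of $F_G$ has $O(n^2)$ edges. There are $O(n^2)$ constraints, and each tail has $O(n)$ edges. So $F_G$ has $O(n^3)$ edges, each of size $O(n^3)$, and $T(F_G)$ can be built in polynomial time. It is subcubic. By Lemma \ref{reduction}, this is a reduction from $4$-colorability.

It remains to bound the pathwidth. If deleting a path from a tree leaves components of pathwidth at most $k$, then the tree has pathwidth at most $k+1$. To see this, list the decompositions of the components in the order of the path, add to each bag the path vertex to which its component is attached, and insert a bag for each edge of the path. Now delete from $T(F_G)$ the skeleton path from $s_1$ to $s_n$, and then the rest of the skeleton path of each branch. What remains consists of isolated vertices and caterpillars, which have pathwidth at most $1$. So $T(F_G)$ has pathwidth at most $3$.
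\end{proof}

\begin{theorem}\label{critical}
There are infinitely many $4$-critical trees that are subcubic caterpillars.
\end{theorem}
\begin{proof}
Let $m\ge2$ be even. Take $m+2$ segments of the form $\langle\ell,CC\rangle$ with distinct sizes. Call two of them $z$ and $z'$, and let $a$ be the concatenation of the others. All these segments act as the same involution, so $a$ is closed. Let $F$ be the frame that consists of a path reading $zaaz'$. Then $T(F)$ is a subcubic caterpillar, and $\pi(T(F))=4$ by Lemma \ref{rigid} and Theorem \ref{four}.

Suppose that the canonical coloring of $T(F)$ has a repetitive path on $2p$ vertices. By Lemmas \ref{canonical} and \ref{segments}, the frame has two edges of the same size that are $k$ edges apart, for some $2\le k\le p$. This forces $k=m$, so $p\ge m$. Hence every subtree of $T(F)$ with fewer than $2m$ vertices is nonrepetitively $3$-colorable. A minimal subtree of $T(F)$ that needs four colors is therefore a $4$-critical subcubic caterpillar with at least $2m$ vertices. Since $m$ is arbitrarily large, the theorem follows.
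\end{proof}

\section{Narrowing the class of trees}

The degree bound in Theorem \ref{main} cannot be lowered, but we do not know whether the pathwidth bound can. Theorem \ref{critical} shows that even for caterpillars the answer is not determined by subtrees of bounded size. Our reduction, however, needs branching in order to send many routes through the same variable edge. It would be interesting to know whether $\pi(T)$ can be computed in polynomial time when $T$ is a caterpillar.

One can also ask for the complexity of nonrepetitive edge coloring of trees. Section \ref{secfinal} uses the coloring only through Lemmas \ref{rigid} and \ref{canonical}. So edge-coloring gadgets with the same two properties would give hardness for that problem too. Lemma \ref{comb} is specific to vertex colorings, and we have not constructed such gadgets.

\end{document}
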